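\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BK{\mathbb K}
\def\fsl{\mathfrak{sl}}
\def\fgl{\mathfrak{gl}}
\def\ve{\varepsilon}
\def\ot{\otimes}
\def\wt{\operatorname{wt}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\inv{\operatorname{inv}}
\def\He{\operatorname{He}}

\begin{document}
\title[A short proof of $q$-holonomicity]{A short proof that the colored
HOMFLYPT function is $q$-holonomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Lauda and L\^e showed that the colored HOMFLYPT invariant of a
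link is $q$-holonomic in the colors, when these have a bounded number of rows
or of columns. We give a short proof. For a closed braid with $m$ strands and
one-row colors, the invariant is a $\fgl_m$ state sum in which the usual weight
of the quantum trace is replaced by an $m\times m$ determinant of
$q$-binomials. The determinant carries all the dependence on the HOMFLYPT
variable, and each crossing is a fixed product of operators with
$q$-hypergeometric entries. No webs, skew Howe duality or
Poincar\'e--Birkhoff--Witt straightening are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{The colored Jones polynomial}

The colored Jones polynomials of a knot satisfy a linear recursion in the
color. More generally, for fixed $n$, the quantum $\fsl_n$ invariant of a link
is a $q$-holonomic function of its colors~\cite{GL}. The reason is that the
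invariant is a state sum, with a fixed number of summation variables and a
$q$-hypergeometric summand, and such sums are $q$-holonomic.

\subsection{The colored HOMFLYPT polynomial}

Let $L$ be a framed oriented link with $r$ ordered components, colored by
partitions $\lambda^1,\dots,\lambda^r$. Write $J^n_L$ for its
$U_q(\fgl_n)$ invariant, recalled in Section~\ref{sub.facts}. By a theorem of
Wenzl~\cite{Wenzl}, there is a unique
$W_L(\lambda^1,\dots,\lambda^r)\in\BQ(q)[x^{\pm1}]$ such that
\begin{equation}
\label{eq.W}
W_L(\lambda^1,\dots,\lambda^r)|_{x=q^n}=J^n_L(\lambda^1,\dots,\lambda^r)
\qquad\text{for all large } n.
\end{equation}
This is the colored HOMFLYPT function. The state sum argument does not apply to
it directly, because the number of summation variables grows with $n$. The
point of this note is that a single value of $n$ suffices.

\subsection{Statement of the results}
\label{sub.results}

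For $\nu\in\BN^\ell$, let $\iota_\ell(\nu)$ be the partition whose $i$-th part
is $\nu_1+\dots+\nu_{\ell-i+1}$, and let $\iota^\dagger_\ell(\nu)$ be its
transpose. These maps parametrize the partitions with at most $\ell$ rows and
with at most $\ell$ columns. We reprove the following.

\begin{theorem}[{\cite[Theorem 1.1]{GLL}}]
\label{thm.1}
For every framed oriented link $L$ with $r$ ordered components and every
$\ell\in\BN$, both $W_L\circ(\iota_\ell)^r$ and
$W_L\circ(\iota_\ell^\dagger)^r$ are $q$-holonomic functions
$\BN^{r\ell}\to\BQ(q)[x^{\pm1}]$.
\end{theorem}

We write $h_a$ for the one-row partition $(a)$ and also for its Schur function,
with $h_a=0$ when $a<0$.

\begin{corollary}
For a framed knot $K$, the sequence $W_K(h_a)$ satisfies a nonzero linear
recursion with coefficients in $\BZ[q,x,q^a]$.
\end{corollary}

The theorem follows from an explicit formula. Put $t=q^{-2}$ and
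$(t)_k=\prod_{s=1}^k(1-t^s)$. Define
\begin{align}
\label{eq.w}
w(a,b,k)&=t^{(a-k)(b-k)}\frac{(t)_a\,(t)_b}{(t)_k\,(t)_{a-k}\,(t)_{b-k}}
&&\text{for } 0\le k\le\min(a,b),\\
\label{eq.d}
d(k)&=\prod_{s=1}^k\frac{xq^{s-1}-x^{-1}q^{1-s}}{q^s-q^{-s}}
&&\text{for } k\ge0,
\end{align}
and let both functions vanish at all other integer arguments.

Let $\ve_1,\dots,\ve_n$ be the standard basis of $\BZ^n$, and write
$|u|=u_1+\dots+u_n$. On the $\BQ(q)$-vector space with basis
$\BN^n\times\BN^n$, define operators $P$ and $B_{ij}$, for $n\ge i>j\ge1$, by
\begin{align*}
P(u,v)&=q^{|u||v|}\,(v,u),\\
B_{ij}(u,v)&=\sum_k w(u_i,v_j,k)\,(u-k\ve_i+k\ve_j,\ v+k\ve_i-k\ve_j).
\end{align*}
With the rightmost factor acting first, set
\begin{equation}
\label{eq.X}
X^+=P\,B_1B_2\cdots B_{n-1},\qquad\text{where}\quad
B_j=B_{j+1,j}\,B_{j+2,j}\cdots B_{n,j}.
\end{equation}
Let $X^-$ be obtained from $X^+$ by replacing $q$ with $q^{-1}$ and conjugating
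by the map that reverses the order of the coordinates in both $u$ and $v$.

A \emph{state} is an $m\times n$ matrix $A$ with entries in $\BN$. Its rows are
$A_1,\dots,A_m$, and its weight is $\wt(A)=A_1+\dots+A_m\in\BN^n$. Let the
braid generator $\sigma_p^{\pm1}$ act on states by applying $X^\pm$ to the rows
$p$ and $p+1$. By Proposition~\ref{prop.X} below, this is an action of the
braid group on $m$ strands. We write $\beta_{A'A}$ for the coefficient of $A'$
in $\beta A$.

\begin{theorem}
\label{thm.2}
Let $L$ be the closure, with the blackboard framing, of a braid $\beta$ on $m$
strands, and let $c(p)$ be the component containing the $p$-th strand. For all
$a\in\BN^r$,
\begin{equation}
\label{eq.main}
W_L(h_{a_1},\dots,h_{a_r})=\sum_A\beta_{AA}\,D(\wt(A)),\qquad
D(\gamma)=\det\big(d(\gamma_i-i+j)\big)_{i,j=1}^m,
\end{equation}
where $A$ runs over the $m\times m$ states with $|A_p|=a_{c(p)}$ for all $p$.
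\end{theorem}

\subsection{An example}

The closure $K$ of $\sigma_1^3$ is the right-handed trefoil with framing $3$.
Here $m=2$ and $X^+=PB_{21}$. A state of weight $(2a-s,s)$ is determined by its
entry $i=A_{12}$, and~\eqref{eq.main} reads
\begin{multline*}
W_K(h_a)=q^{3a^2}\sum_{s=0}^{2a}\big(d(2a-s)\,d(s)-d(2a-s+1)\,d(s-1)\big)\\
\times\sum_{i_1,i_2,i_3}\ \prod_{p\in\BZ/3}
w(i_p,\ a-s+i_p,\ i_p+i_{p+1}-s).
\end{multline*}
For $a=1$ the inner sums are $1$, $1-t^3$ and $1$. So
$W_K(h_1)=q^3d(2)-q^{-3}(d(1)^2-d(2))$, in agreement with the skein relation.

\subsection{Plan of the proof}

There are three steps.
\begin{itemize}
\item[(a)] In a suitable basis, a crossing of two symmetric powers acts by
$X^\pm$. This is an elementary computation with words
(Section~\ref{sec.words}).
\item[(b)] A product of $m$ symmetric powers contains only partitions with at
most $m$ rows. So the weighted trace of $\beta$ in rank $m$ determines it in
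every rank, and this gives Theorem~\ref{thm.2} (Section~\ref{sec.rank}).
\item[(c)] The sum~\eqref{eq.main} is $q$-holonomic by the standard closure
properties. Cabling and transposition then give Theorem~\ref{thm.1}
(Sections~\ref{sec.qholo} and~\ref{sec.proof}).
\end{itemize}
Besides textbook facts on Schur functions, we quote only the general properties
listed in Sections~\ref{sub.facts} and~\ref{sec.qholo}. No result proved
in~\cite{GLL} is used.

\subsection{Earlier work}

The only previous proof of Theorem~\ref{thm.1} that we know is that
of~\cite{GLL}. It turns a closed braid into a ladder web, passes to
$U_q(\fgl_{2m})$ by skew Howe duality~\cite{CKM}, and evaluates the result by
an inductive straightening algorithm in a completed algebra, with a separate
argument to show that the sums terminate. Steps (a) and (b) replace all of
this. Related web methods appear in~\cite{QS,WZ}. Step (c) follows the pattern
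of~\cite{GL,GLL}; in particular, the reduction to one-row colors by the
Jacobi--Trudi formula and transposition is the one used in~\cite{GLL}.

The ingredients of (a) and (b) have precedents. The expansion of a closed braid
in Schur functions, with coefficients independent of $n$, is used by Lin and
Zheng~\cite{LZ} and by Mironov, Morozov and Morozov~\cite{MMM}. The latter
observe that each coefficient can be computed in the smallest rank in which it
occurs. The rule~\eqref{eq.R} below is Bigelow's extension~\cite{Bigelow} of
Jones's bowling ball model, and Bigelow also computes the two-letter
weight~\eqref{eq.w}. The product~\eqref{eq.X} mirrors the factorization of the
universal $R$-matrix over the positive roots, which Gruen~\cite{Gruen} applies
to symmetric powers. Other formulas for these $R$-matrices are
in~\cite{BM,KMMO}. Our contribution is to combine these ideas
into~\eqref{eq.main} and to deduce Theorem~\ref{thm.1} from it.

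\section{Braids, words and link invariants}
\label{sec.words}

\subsection{The $U_q(\fgl_n)$ invariant}
\label{sub.facts}

We recall the standard setting; see~\cite{Jimbo,RT,Turaev,LZ}. For a partition
$\lambda$ with at most $n$ rows, $V_\lambda$ is the simple $U_q(\fgl_n)$-module
whose character is the Schur polynomial $s_\lambda(z_1,\dots,z_n)$. Tensor
products of these modules are direct sums of such modules. They carry a natural
braiding, which on the vector representation $V$, with basis $e_1,\dots,e_n$,
is
\[
\check R(e_i\ot e_j)=
\begin{cases}
e_j\ot e_i & i<j,\\
q\,e_i\ot e_i & i=j,\\
e_j\ot e_i+(q-q^{-1})\,e_i\ot e_j & i>j.
\end{cases}
\]

Every framed oriented link $L$ is the closure of a braid $\beta$ with the
blackboard framing, since a stabilization changes the framing of any chosen
component by $\pm1$. Let $Y$ be the tensor product of the colors of the strands
of $\beta$, with weight spaces $Y_\gamma$. Then $\beta$ acts on $Y$ by a module
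endomorphism, and
\begin{equation}
\label{eq.J}
J^n_L=\chi_n(q^{n-1},q^{n-3},\dots,q^{1-n}),\qquad\text{where}\quad
\chi_n(z)=\sum_{\gamma\in\BN^n}\tr(\beta|Y_\gamma)\,z^\gamma .
\end{equation}
This is the invariant denoted $\tilde J^{\fsl_n}_L$ in~\cite{GLL}. We use two
of its general properties.

\smallskip
\noindent\emph{Cabling}~\cite{Turaev}. The invariant $J^n_L$ is additive under
direct sums in each color. Coloring a component by a tensor product is the same
as replacing it by parallel copies colored by the factors.

\smallskip
\noindent\emph{Transposition} (\cite{LP}; see \cite[Theorem 1.3]{Zhu}). With
$x$ fixed,
\begin{equation}
\label{eq.sym}
W_L\big((\lambda^1)^\dagger,\dots,(\lambda^r)^\dagger\big)
=(-1)^{|\lambda^1|+\dots+|\lambda^r|}\,
W_L(\lambda^1,\dots,\lambda^r)|_{q\to q^{-1}} .
\end{equation}
The references use the zero framing. The identity holds for every framing,
because the twist factor $x^{|\lambda|}\prod_{(i,j)\in\lambda}q^{2(j-i)}$ is
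unchanged when $\lambda$ is transposed and $q$ is inverted.

\subsection{A basis of words}

Identify a word $y=y_1\cdots y_N$ in the letters $1,\dots,n$ with the vector
$q^{-\inv(y)}e_{y_1}\ot\dots\ot e_{y_N}$, where $\inv(y)$ counts the pairs
$p<p'$ with $y_p>y_{p'}$. In this basis $R=q^{-1}\check R$ acts on two adjacent
letters by
\begin{equation}
\label{eq.R}
R(ij)=
\begin{cases}
ji & i\le j,\\
t\cdot ji+(1-t)\cdot ij & i>j.
\end{cases}
\end{equation}
The image of $R-1$ at a given position is therefore spanned by the differences
of words related by swapping those two letters. The quotient of $V^{\ot a}$ by
all these images is a module with a basis of words up to reordering. Its
character is $h_a$, so it is $V_{h_a}$.

In the same way, $V_{h_{b_1}}\ot\dots\ot V_{h_{b_m}}$ has a basis of words cut
into blocks of lengths $b_1,\dots,b_m$, up to reordering within each block. We
record such a basis vector by the state $A$ in which $A_{pi}$ is the number of
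letters $i$ in block $p$. Its weight is $\wt(A)$. By naturality of the
braiding, $\sigma_p^{\pm1}$ acts through its cable, a product of $b_pb_{p+1}$
operators $(qR)^{\pm1}$ that moves one block across the other.

\subsection{The formula for a crossing}

\begin{proposition}
\label{prop.X}
In the basis of states, $\sigma_p^{\pm1}$ acts by $X^\pm$ on the rows $p$ and
$p+1$.
\end{proposition}

\begin{proof}
The operator $R^{-1}$ is given by~\eqref{eq.R} with $q$ inverted and the order
of the alphabet reversed. So it suffices to treat $\sigma_p$.

Call the strands of the right block \emph{travelers}. Throughout the crossing,
let $u_i$ count the letters $i$ on the strands of the left block, and $v_i$
those on the travelers. The operator $P$ accounts for the factor $q^{|u||v|}$
and for the final exchange of the blocks. It remains to see how the operators
$R$ change $(u,v)$. By~\eqref{eq.R}, a traveler carrying $j$ passes a letter
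$i\le j$ with weight $1$. On meeting a letter $i>j$, it either passes with
weight $t$, or trades letters with weight $1-t$.

\emph{Two letters.} Let $b$ travelers carrying $j$ cross $a$ strands carrying
$i>j$, one traveler at a time. After $k$ trades, $a-k$ letters $i$ remain. The
next traveler passes them all with weight $t^{a-k}$. Otherwise it trades
exactly once, with total weight $(1-t)(1+t+\dots+t^{a-k-1})=1-t^{a-k}$. Hence
the total weight of $k$ trades is $w(a,b,k)$, because
$w(a,0,k)=\delta_{k,0}$ and
\[
w(a,b+1,k)=t^{a-k}\,w(a,b,k)+(1-t^{a-k+1})\,w(a,b,k-1).
\]
Indeed, for $0\le k\le\min(a,b+1)$ this recursion reduces to
$1-t^{b+1}=(1-t^{b+1-k})+t^{b+1-k}(1-t^k)$, and for other $k$ both sides
vanish.

\emph{The general case.} Write the right block in decreasing order, so that the
travelers cross in groups carrying $j=n,n-1,\dots,1$. Before each group sets
out, sort the left block into the increasing order $1^{u_1}\cdots n^{u_n}$.
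This is allowed: a crossing of two adjacent strands of the left block slides to
the top of the cable, where the image of $R-1$ is zero in the quotient.

Consider the turn of group $j$. Earlier travelers carry letters greater than
$j$, since a trade only raises a traveler's letter, and later travelers carry
letters less than $j$. So $v_j$ is the number of members of the group that have
not yet traded. Let the group cross the pieces $i^{u_i}$ in turn, for
$i=n,n-1,\dots,1$. At a piece with $i>j$, the members that have already traded
carry letters greater than $i$ and pass with weight $1$. By the two-letter
case, the other $v_j$ members change $(u,v)$ by $B_{ij}$. The pieces with
$i\le j$ are passed with weight $1$. Thus group $n$ acts trivially and group
$j<n$ acts by $B_j$, which gives~\eqref{eq.X}.
\end{proof}

\section{Reduction to rank $m$}
\label{sec.rank}

\subsection{Adding variables to a symmetric polynomial}

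The next lemma is a form of the Jacobi--Trudi formula
$s_\lambda=\det(h_{\lambda_i-i+j})$; see~\cite[Section I.3]{Mac}.

\begin{lemma}
\label{lem.JT}
Suppose that $f=\sum_{\gamma\in\BN^m}f_\gamma z^\gamma$ equals
$\sum_\lambda C_\lambda s_\lambda(z_1,\dots,z_m)$, a finite sum over partitions
with at most $m$ rows. Then, in any number of variables,
\[
\sum_\lambda C_\lambda s_\lambda
=\sum_{\gamma\in\BN^m}f_\gamma\det(h_{\gamma_i-i+j})_{i,j=1}^m .
\]
\end{lemma}

\begin{proof}
Put $\Delta_\gamma=\det(z_j^{\gamma_i+m-i})_{i,j=1}^m$. Since
$s_\lambda(z_1,\dots,z_m)=\Delta_\lambda/\Delta_0$ and $f$ is symmetric,
\[
\sum_\lambda C_\lambda\Delta_\lambda=f\Delta_0=\sum_\gamma f_\gamma\Delta_\gamma .
\]
Apply the linear map $z^\alpha\mapsto\prod_{j=1}^m h_{\alpha_j-m+j}$. It sends
$\Delta_\gamma$ to $\det(h_{\gamma_i-i+j})$, and in particular $\Delta_\lambda$
to $s_\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.2}}

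Let $n\ge m$, and let $Y$ be the tensor product of the $m$ modules
$V_{h_{a_{c(p)}}}$. By Pieri's rule, only partitions $\lambda$ with at most $m$
rows occur in $Y$. As $\beta$ is a module endomorphism,
\[
\chi_n(z)=\sum_\lambda C_\lambda\,s_\lambda(z_1,\dots,z_n),
\]
where $C_\lambda$ is the trace of $\beta$ on the multiplicity space of
$V_\lambda$.

Setting $z_{m+1}=\dots=z_n=0$ keeps only the words in the letters $1,\dots,m$.
The rule~\eqref{eq.R} does not depend on $n$, so $\beta$ acts on these words as
it does in rank $m$. By Proposition~\ref{prop.X},
\[
\sum_\lambda C_\lambda\,s_\lambda(z_1,\dots,z_m)=\sum_A\beta_{AA}\,z^{\wt(A)},
\]
with $A$ running over the $m\times m$ states in~\eqref{eq.main}.
Lemma~\ref{lem.JT} now gives
\[
\chi_n(z)=\sum_A\beta_{AA}
\det\big(h_{\wt(A)_i-i+j}(z_1,\dots,z_n)\big)_{i,j=1}^m .
\]
By the $q$-binomial theorem,
$h_k(q^{n-1},q^{n-3},\dots,q^{1-n})=d(k)|_{x=q^n}$. So by~\eqref{eq.W}
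and~\eqref{eq.J}, the two sides of~\eqref{eq.main} agree at $x=q^n$ for all
large $n$. They are Laurent polynomials in $x$, hence equal. \qed

\section{$q$-holonomic functions}
\label{sec.qholo}

\subsection{Definition and closure properties}

We follow the survey~\cite{GL:survey} of the theory of Zeilberger and Sabbah,
with ground field $\BK=\BQ(x,q)$. Thus, as in~\cite{GLL}, the coefficients of a
recursion may involve $x$. A function $f:\BZ^s\to\BK$ is \emph{$q$-holonomic}
if the $\BK$-span of the functions
\[
\nu\mapsto q^{\alpha\cdot\nu}f(\nu+\alpha'),\qquad
\alpha,\alpha'\in\BN^s,\quad|\alpha|+|\alpha'|\le N,
\]
has dimension $O(N^s)$; see~\cite[Section 3]{GL:survey}. The same condition is
used for functions on $\BN^s$, and it passes from $f$ to its restriction to
$\BN^s$.

\begin{proposition}[{\cite[Section 2.3, Theorems 5.2 and 5.3]{GL:survey}}]
\label{prop.closure}
\leavevmode
\begin{itemize}
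\item[(a)] A function of $k\in\BZ$ that satisfies a nonzero linear recursion
with coefficients in $\BK[q^{\pm k}]$ is $q$-holonomic. So is the extension by
zero of a function of $k\in\BN$ that satisfies such a recursion.
\item[(b)] The class of $q$-holonomic functions is closed under sums, products,
composition with affine maps $\BZ^{s'}\to\BZ^s$, and the substitution
$q\to q^{-1}$.
\item[(c)] If $f(\nu,\mu)$ is $q$-holonomic and has finite support in $\mu$ for
each $\nu$, then $\sum_\mu f(\nu,\mu)$ is $q$-holonomic.
\end{itemize}
\end{proposition}

\subsection{The building blocks}

Let $\He(k)$ be $1$ for $k\ge0$ and $0$ for $k<0$.

\begin{lemma}
\label{lem.blocks}
The functions $(-1)^k$, $\He(k)$, $\delta_{k,l}$, $q^{kl}$, $w(a,b,k)$ and
$D(\gamma)$ are $q$-holonomic.
\end{lemma}

\begin{proof}
The sequences $(-1)^k$ and $q^{\pm\binom k2}$ on $\BZ$, and $1$,
$(t)_k^{\pm1}$ and $d(k)$ on $\BN$, satisfy first-order recursions. So they are
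$q$-holonomic by Proposition~\ref{prop.closure}(a), those on $\BN$ being
extended by zero. Now apply part (b) to $\delta_{k,l}=\He(k-l)\He(l-k)$, to
$kl=\binom{k+l}2-\binom k2-\binom l2$, and to the definitions of $w$ and $D$.
\end{proof}

\section{Proof of Theorem~\ref{thm.1}}
\label{sec.proof}

\subsection{Colors with one row}

\begin{proposition}
\label{prop.row}
For every framed oriented link $L$, the function
$F_L(a)=W_L(h_{a_1},\dots,h_{a_r})$ on $\BN^r$, extended by zero to $\BZ^r$, is
$q$-holonomic.
\end{proposition}

\begin{proof}
Present $L$ as in Theorem~\ref{thm.2}. Call an operator $T$ on the span of the
$m\times m$ states \emph{holonomic} if its entries $T_{A'A}$, extended by zero
to all pairs of integer matrices, form a $q$-holonomic function of $2m^2$
variables. A product of holonomic operators is holonomic by
Proposition~\ref{prop.closure}(b,c), since
$(T'T)_{A''A}=\sum_{A'}T'_{A''A'}T_{A'A}$ is a finite sum.

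Let $P$ and $B_{ij}$ act on the rows $p$ and $p+1$. Their entries are
$q^{|A_p||A_{p+1}|}$ and $w(A_{pi},A_{p+1,j},A_{pi}-A'_{pi})$ respectively,
multiplied by finitely many factors $\delta$ and $\He$ of linear forms in
$(A',A)$. These operators are holonomic by Lemma~\ref{lem.blocks}. Hence so is
$X^+$, and by Proposition~\ref{prop.closure}(b) so is $X^-$. Therefore $\beta$
is holonomic. By Theorem~\ref{thm.2},
\[
F_L(a)=\sum_{A\in\BZ^{m\times m}}\beta_{AA}\,D(\wt(A))
\prod_{p=1}^m\delta_{|A_p|,\,a_{c(p)}}
\]
for $a\in\BN^r$, and both sides vanish for all other $a\in\BZ^r$. Only finitely
many states have given row sums, so Proposition~\ref{prop.closure}(b,c)
applies.
\end{proof}

\subsection{Colors with at most $\ell$ rows or columns}

The case $\ell=0$ is trivial. For $\ell\ge1$, let $L'$ be obtained from $L$ by
replacing each component with $\ell$ parallel copies. The Jacobi--Trudi formula
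holds in the representation ring of $U_q(\fgl_n)$. So by cabling
and~\eqref{eq.W}, for partitions $\lambda^1,\dots,\lambda^r$ with at most
$\ell$ rows,
\[
W_L(\lambda^1,\dots,\lambda^r)
=\sum_{\pi_1,\dots,\pi_r\in S_\ell}\sgn(\pi_1\cdots\pi_r)\,
F_{L'}\Big(\big(\lambda^c_i-i+\pi_c(i)\big)_{1\le c\le r,\ 1\le i\le\ell}\Big).
\]
By Propositions~\ref{prop.row} and~\ref{prop.closure}(b), the right-hand side
is a $q$-holonomic function of $(\lambda^c_i)\in\BZ^{r\ell}$. Since
$\iota_\ell$ is linear, $W_L\circ(\iota_\ell)^r$ is the restriction to
$\BN^{r\ell}$ of a $q$-holonomic function on $\BZ^{r\ell}$. By~\eqref{eq.sym},
$W_L\circ(\iota^\dagger_\ell)^r$ is obtained from it by inverting $q$ and
multiplying by $(-1)$ to the power of a linear form, so it is such a
restriction too. This proves Theorem~\ref{thm.1}. \qed

\begin{remark}
The variable $x$ enters~\eqref{eq.main} only through $d$. For $n\in\BN$, with
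$(t)_k^{\pm1}$ extended by zero as above,
\[
d(k)|_{x=q^n}=q^{k(n-1)}\,(t)_{n+k-1}\,(t)_k^{-1}\,(t)_{n-1}^{-1}
+\delta_{n,0}\,\delta_{k,0},
\]
and the right-hand side is $q$-holonomic in $(n,k)$ over $\BQ(q)$. The same
proof therefore shows that $W_L\circ(\iota_\ell)^r|_{x=q^n}$ is $q$-holonomic
jointly in $n$ and the colors, as noted in~\cite[Remark 1.3]{GLL}.
\end{remark}

\end{document}
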